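\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\operatorname{res}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Flat residue pairings and primitive forms\\ on an isolated surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a function with an isolated critical point on a smoothable normal Gorenstein surface singularity, for instance on any two-dimensional isolated complete intersection. We prove that its deformation carries a holomorphic volume form whose residue pairing is flat and defines a Frobenius manifold. This extends the flat structures of K.~Saito and M.~Saito to singular surfaces. The periods of the form over the Milnor fibre are flat functions. In every other dimension the statement fails for all singular complete intersections, with the possible exception of odd-dimensional nodes.
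\end{abstract}

\section{Introduction}

Let $g\in\cO_{\CC^d,0}$ have an isolated critical point and let $\zeta=a\,dz_1\wedge\dots\wedge dz_d$ be a volume form. By local duality the pairing
\begin{equation}\label{pairing}
(\varphi,\varphi')\mapsto\res_{\CC^d,0}
\begin{bmatrix}\varphi\varphi'a^2\\ \partial g/\partial z_1\ \dots\ \partial g/\partial z_d\end{bmatrix}
\end{equation}
on the Jacobian algebra is non-degenerate. Applied to a miniversal unfolding it gives a holomorphic metric on the base. The theory of primitive forms, created by K.~Saito \cite{ks} and completed by the existence theorem of M.~Saito \cite{ms}, says that $\zeta$ can be chosen so that this metric is flat. The base is then a Frobenius manifold, see \cite{du,he}.

Does this remain true for a function on a singular space $(V,0)$? For an isolated complete intersection singularity (icis) several ingredients are known. The Milnor number is replaced by the index of $dg$ in the sense of Ebeling and Gusein-Zade \cite{eg1}. Klehn \cite{k} constructed the residue pairing on surfaces, and Ebeling and Gusein-Zade \cite{eg2} did so in all dimensions. De Gregorio \cite{dg1} constructed the multiplication and the Euler field. He also found a flat metric for functions on the curve $xy=0$; see \cite{dg2} for other curves, where one can use Dubrovin's structures on Hurwitz spaces. We know of no general existence theorem for a flat residue pairing on singular spaces of dimension greater than one. In this paper we prove one for surfaces and show that the dimension cannot be changed.

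Let $(V,0)$ be an icis of positive dimension or a smoothable normal Gorenstein surface germ. Let $g\in\mm_{V,0}$ be such that $C:=V\cap\{g=0\}$ has an isolated singular point at $0$. Let $B_0$ be the normalization of a smoothing component of the miniversal base of $V$. For an icis this is the whole base. Denote by $\Theta_V$ the module of vector fields on $(V,0)$, choose $h_1,\dots,h_m$ representing a basis of $\cO_{V,0}/\Theta_V(g)$, and set
\[
B:=B_0\times(\CC^m,0),\qquad G:=g+\sum b_jh_j .
\]
Here $G$ is a function on the total space of the induced family $\pi\colon\cX\to B$. We write $V_b$ for the fibres and $\Delta\subset B$ for the set where $V_b$ is singular. By openness of versality $B\setminus\Delta$ is smooth. Let $\Sigma$ be the relative critical space of $G$ and $\nu$ the number of critical points on a smooth fibre, counted with multiplicities. Lifting a vector field to $\cX$ and applying it to $G$ gives a map
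\[
\kappa\colon T_B\to\pi_*\cO_\Sigma\qquad\text{over }B\setminus\Delta .
\]
We recall the following from \cite{dg1}; the dimension formula is due to Goryunov.

\begin{theorem}\label{known}
If $V$ is an icis, then $(\pi,G)$ is the miniversal deformation of $(V,g)$ and $\dim B=\nu$. Its Kodaira--Spencer map is an isomorphism from $T_B$ onto the direct image of the relative $T^1$ of $(G,\pi)$. Outside $\Delta$ it agrees with $\kappa$ up to sign.
\end{theorem}

We will see that $\kappa$ is an isomorphism for Gorenstein surfaces too. So the tangent bundle of $B\setminus\Delta$ has a multiplication with unit $e:=\kappa^{-1}(1)$ and Euler field $E:=\kappa^{-1}(G)$. By a \emph{volume form} we mean a generator $\zeta$ of the dualizing module $\omega_{\cX/B,0}$. Thus $\zeta$ has neither zeros nor poles, even on the singular fibres. Summing (\ref{pairing}) over the critical points gives a metric $\eta$ on $B\setminus\Delta$. We call $\zeta$ \emph{primitive} if these data form a Frobenius manifold. This means that $\eta$ is flat, $e$ is parallel, the multiplication is locally given by the third derivatives of a potential, and $\Lie_E\eta$ is a constant multiple of $\eta$. Our main result is the following.

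\begin{theorem}\label{main}
Let $(V,0)$ be a smoothable normal Gorenstein surface germ. For every $g$ as above and every smoothing component there is a primitive form $\zeta$. One has $\Lie_E\eta=(2\alpha+2)\eta$ with $\alpha\in\QQ$.
\end{theorem}

For an icis this says that Klehn's residue pairing, taken in the family, becomes flat once one of the equations of $\cX$ is multiplied by a suitable unit.

The flat structure sees the topology of $V_b$. We call a function \emph{flat} if its differential is parallel. Let $\gamma$ be the genus of the Milnor fibre of $C$.

\begin{theorem}\label{periods}
The primitive form which we construct has the following properties.\\
(i) All periods $\int_\Gamma\zeta$ with $\Gamma\in H_2(V_b)$ are flat functions.\\
(ii) There are $2\gamma$ independent flat functions which are holomorphic on all of $B$.\\
(iii) Suppose that the link of $V$ is a rational homology sphere. Then the functions in (ii) and the periods over a basis of $H_2(V_b;\CC)$ have independent differentials everywhere on $B\setminus\Delta$. In particular the period map $b\mapsto[\zeta]\in H^2(V_b;\CC)$ is a submersion. If $C$ is irreducible, these functions form a system of flat coordinates.
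\end{theorem}

\begin{theorem}\label{no}
Let $(V,0)$ be a singular icis of dimension $d\ge1$, $d\neq2$, which is not an $A_1$-singularity of odd dimension. Then there is no primitive form for any $g$.
\end{theorem}

Together with \cite{ms} and \cite{dg1} this decides the existence of primitive forms for all functions on all icis, except on the $A_1$-singularities of odd dimension $d\geq3$. We leave that case open.

The plan of solving a Birkhoff problem by means of an opposite filtration is that of M.~Saito \cite{ms}. On a singular surface, however, the holomorphic $2$-forms need not induce the Hodge filtration, since they can have poles on a resolution. Moreover the residue pairing degenerates at the origin. We therefore work with the intersection form of the level curves of $G$. We show that the $2$-forms define a self-dual lattice for it, as Varchenko and Givental \cite{vg} did for plane curves. The main point is that the resulting filtration refines the Hodge filtration. The passage from Schlesinger systems with residues of rank one to Frobenius manifolds follows ideas of \cite{du,mm}.

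\section{Residues and periods}

In this section and the next, $V$ is a surface as in Theorem \ref{main}.

\begin{proposition}\label{ks}
$\kappa$ is an isomorphism.
\end{proposition}

\begin{proof}
To prove surjectivity we may replace $B_0$ by the reduced component itself. Let $\Theta^\pi$ be the $\cO_{B,0}$-module of vector fields on $(\cX,0)$ which lift vector fields of $B$. By versality every element of $\Theta_V$ is the restriction of such a field; recall that derivations preserve irreducible components. The module $\cO_{\cX,0}/\Theta^\pi(G)$ is finite over $\cO_{B,0}$, because it is a quotient of $\cO_{\cX,0}/\Theta_{\cX/B}(G)$. Modulo $\mm_{B,0}$ it is a quotient of $\cO_{V,0}/(\Theta_V(g)+\sum\CC h_j)=0$. So it vanishes, and $\kappa$ is onto.

It remains to show $\dim B=\nu$. Pull the family back to a smooth curve germ $Y\to B$ with parameter $t$, not mapping into $\Delta$. Set $\Theta':=\Theta_{\cX_Y/Y}/t\Theta_{\cX_Y/Y}\subset\Theta_V$. The theorem of Greuel and Looijenga \cite{gl} says that $\dim B_0=\dim_\CC\Theta_V/\Theta'$. Let $X_G$ be the Hamiltonian field of $G$ for some volume form. It is holomorphic by normality. Consider the complex
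\[
0\to\cO_{\cX_Y}\xrightarrow{X_G}\Theta_{\cX_Y/Y}\xrightarrow{dG}\cO_{\cX_Y},
\]
whose terms have no $t$-torsion. A field on $V$ which kills $g$ is a multiple of $X_g$ outside $0$, hence everywhere. So the complex is exact modulo $t$, and the cokernel of $dG$ is free over $\CC\{t\}$. Its rank is $\nu$. Thus
\[
\nu=\dim_\CC\cO_{V,0}/\Theta'(g)=m+\dim_\CC\Theta_V/\Theta'=\dim B.\qedhere
\]
\end{proof}

In particular $G$ is a versal unfolding of its critical points on each smooth fibre. Let $B^\circ\subset B\setminus\Delta$ be the dense set where there are $\nu$ critical points $p_i$ with distinct values $u_i$. Since $du_i(\xi)=\kappa(\xi)(p_i)$, the $u_i$ are local coordinates on $B^\circ$. The fields $\partial_i:=\partial/\partial u_i$ are orthogonal idempotents, and
\[
e=\sum\partial_i,\qquad E=\sum u_i\partial_i,\qquad \eta=\sum\eta_i\,du_i^2,\qquad \eta_i=\frac{a^2}{\Hess G}(p_i),
\]
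where $\zeta=a\,dx\wedge dy$ near $p_i$. We use the following criterion.

\begin{lemma}[{\cite[Lecture 3]{du}}]\label{de}
Suppose that locally on $B^\circ$ we have $\eta_i=k\psi_i^2$ with a constant $k\ne0$, and that there are functions $\beta_{ij}=\beta_{ji}$ and a constant $\alpha$ such that for distinct $i,j,l$
\[
\partial_j\psi_i=\beta_{ij}\psi_j,\qquad \partial_l\beta_{ij}=\beta_{il}\beta_{lj},\qquad e\psi_i=0,\qquad E\psi_i=\alpha\psi_i .
\]
Then $B^\circ$ is a Frobenius manifold and $\Lie_E\eta=(2\alpha+2)\eta$.
\end{lemma}

The axioms are identities between holomorphic tensors, so they then hold on all of $B\setminus\Delta$.

We now express $\eta_i$ by periods. Choose a Stein Milnor representative
\[
\Phi=(G,\pi)\colon\cX\to S:=D\times B,
\]
where $D$ is a small disc with coordinate $c$ and $B$ is Stein, contractible and small compared with $D$. This is a deformation of the reduced Gorenstein curve $C$. Its discriminant $\cD$ is finite over $B$ and stays away from the boundary of $D$. The map $\zeta\mapsto\zeta/dG$ identifies $\omega_{\cX/B}$ with $\omega_{\cX/S}$. Let $\delta_i$ be the cycle vanishing at $p_i$. In coordinates with $G=u_i+xy$ we find
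\begin{equation}\label{van}
\lim_{c\to u_i}\Bigl(\int_{\delta_i}\frac{\zeta}{dG}\Bigr)^2=4\pi^2\eta_i .
\end{equation}

If $C$ is a node, then $\cX=\{xy=P(c,b)\}$ and we take $\zeta=dc\wedge dx/x$. By (\ref{van}) the $\eta_i$ are constant, and the periods over $H_2(V_b)$ are spanned by the differences $u_i-u_j$. So Theorems \ref{main} and \ref{periods} hold. \emph{From now on we assume that $C$ is not a node.}

Let $r$ be the number of branches of $C$. Glue $r$ copies of $\PP^1$ at their origins to a projective curve $\bar C$ whose only singularity is $(C,0)$. Since $H^2(\bar C,\Theta_{\bar C})=0$, every deformation of $(C,0)$ extends to $\bar C$. After shrinking, $\Phi$ therefore extends to a proper flat family $\bar\Phi\colon\bar\cX\to S$. Its smooth fibres are Milnor fibres of $C$ closed up by $r$ discs, so they have genus $\gamma$. Define
\[
\cH:=\mathbf R^1\bar\Phi_*\bigl(\cO_{\bar\cX}\xrightarrow{d}\omega_{\bar\cX/S}\bigr).
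\]
Outside $\cD$ this is the first cohomology bundle, with its Gauss--Manin connection $\nabla$ and its intersection form $\la\ ,\ \ra$.

Cover $\bar\cX$ by $\cX$ and a union $\cX'$ of $r$ trivial families of discs which meet $\cX$ in annuli. Relative $1$-forms on $\cX'$ are exact. So a section of $\cH$ is given by a \v Cech cocycle $(\theta,h)$, where $\theta$ is a section of $\omega_{\cX/S}$ and $h$ is a function on $\cX\cap\cX'$ with $dh=\theta$. If $\theta=\zeta/dG$, we say that $\zeta$ \emph{represents} the section.

\begin{proposition}\label{bundle}
(i) $\cH$ is locally free of rank $2\gamma$ and commutes with base change.\\
(ii) Over $B^\circ$ the connection has a logarithmic pole along $c=u_i$ with residue $y\mapsto\la\eps_i,y\ra\eps_i$. Here $\eps_i$ is a fixed nonzero multiple of the Poincar\'e dual of $\delta_i$. It is a holomorphic section of $\cH$ near $c=u_i$.\\
(iii) The intersection form extends to a non-degenerate form on $\cH$.\\
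(iv) Every frame of $\cH$ contains a section represented by a volume form.
\end{proposition}

\begin{proof}
(i) The fibres are reduced and connected. Hence the direct images of $\cO$ and $\omega$ are locally free and commute with base change. The maps between them induced by $d$ vanish, since they do so outside $\cD$. Thus $\cH$ is an extension of $R^1\bar\Phi_*\cO$ by $\bar\Phi_*\omega$, and both have rank $\gamma$.

(ii) Near $c=u_i$ the family has one node $xy=c-u_i$, and our complex is the relative logarithmic de Rham complex. So $\cH$ is Deligne's canonical extension there \cite{st}. The assertion is the Picard--Lefschetz formula.

(iii) The canonical extension of a unipotent local system commutes with duals. So the form is holomorphic and non-degenerate outside the part of $\cD$ lying over $B\setminus B^\circ$. That part has codimension at least two in the normal space $S$. Hence the Gram matrix extends, and its determinant has no zeros.

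(iv) A generator of $\omega_{C,0}$ has poles on the branches whose orders add up to $2\delta(C)$. If all of them were at most simple, then $2(r-1)\le2\delta(C)\le r$ and $C$ would be a node. So a form with at most simple poles is not a generator. In particular $(\theta,h)\mapsto\theta$ gives a well-defined $\cO_{S,0}$-linear map $\cH_0\to\omega_{C,0}/\mm\,\omega_{C,0}$. We must show that it is not zero.

Every form with simple poles whose residues add up to zero lies in $\omega_{C,0}$. Subtracting one from a generator, we get a generator without residues. It is exact on the annuli, so it defines an element of the fibre of $\cH$ at $0$. By (i) this element lifts to a section.
\end{proof}

\section{Flat residue pairings}

We will extend $\cH$ to $\PP^1\times B$ in such a way that it is trivial along $\PP^1$ and $\nabla$ is logarithmic at infinity. The extension is chosen by looking at $b=0$. The primitive form will represent a member of a global frame.

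\subsection{The special fibre}

Let $K$ be the stalk at $0$ of $\cH|_{D\times\{0\}}$. Let $H$ be the symplectic vector space of multivalued flat sections over the punctured disc. Write the monodromy as $T=T_s\exp(-2\pi iN)$. Then $T_s$ has finite order, and $N^2=0$ since the fibres are curves. For $\alpha\in\QQ$ put $H_\alpha:=\ker(T_s-\exp(-2\pi i\alpha))$. For $A\in H_\alpha$ the section $s(A,\alpha):=c^{\alpha+N}A$ is single-valued, and
\begin{equation}\label{elem}
\la s(A,\alpha),s(A',\alpha')\ra=c^{\alpha+\alpha'}\la A,A'\ra .
\end{equation}
By regularity, $K$ is a lattice in the space of convergent sums $\sum s(A_\alpha,\alpha)$ with $\alpha$ bounded below. The smallest $\alpha$ with $A_\alpha\neq0$ is the \emph{order} of such a sum. Let $K_\alpha\subset H_\alpha$ be the space of coefficients $A_\alpha$ of elements of $K$ of order at least $\alpha$. Then $K_{\alpha-1}\subset K_\alpha$, and $K_\alpha$ is zero for $\alpha\ll0$ and equals $H_\alpha$ for $\alpha\gg0$.

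\begin{lemma}\label{dual}
The annihilator of $K_\alpha$ in $H_{-\alpha}$ is $K_{-\alpha-1}$.
\end{lemma}

\begin{proof}
The form is holomorphic on $K$, so the two spaces are orthogonal by (\ref{elem}). Lift bases of the quotients $K_\alpha/K_{\alpha-1}$ to $K$. This gives a $\CC\{c\}$-basis of $K$, with orders $\alpha_j$, whose leading coefficients $A_j$ form a basis of $H$. Its Gram determinant vanishes to order $2\sum\alpha_j$. Thus $\sum\alpha_j=0$ by Proposition \ref{bundle}(iii).

Choose a permutation $\sigma$ with $\la A_j,A_{\sigma(j)}\ra\ne0$ for all $j$. The numbers $\alpha_j+\alpha_{\sigma(j)}$ are non-negative and have sum zero, so they all vanish. Hence the $\alpha_j$ are symmetric about $0$, which gives $\dim K_\alpha+\dim K_{-\alpha-1}=\dim H_\alpha$.
\end{proof}

Let $F=F^1\subset H$ be the limit Hodge subspace \cite{st}. It has dimension $\gamma$. Moreover $F\cap\im N=0$, because $\im N$ is of type $(0,0)$.

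\begin{lemma}\label{hodge}
$\displaystyle\sum_{\alpha<0}K_\alpha=\sum_{\alpha\le0}K_\alpha=F$, and this space is Lagrangian.
\end{lemma}

\begin{proof}
The two sums are annihilators of each other by Lemma \ref{dual}. For reasons of dimension it suffices to show $K_\alpha\subset F$ for $\alpha\le0$.

Make a base change $c=w^\ell$ of the proper family over $D\times\{0\}$, and take a semistable model $Z$ which is an isomorphism away from the singular point. Its central fibre $Z_0$ consists of an exceptional curve $Y$ and $r$ projective lines, each meeting $Y$ in one point. The hypercohomology of $\cO_Z\to\omega_{Z/\CC}$ is the canonical extension, generated by the sections $c^NA$. Its fibre at $w=0$ is thereby identified with $H$, and $H^0(Z_0,\omega_{Z_0})$ is identified with $F$.

Let $(\theta,h)$ represent an element $y\in K$. On $Z$ the form $\theta$ has poles at most along $Y$. Let $k\ge0$ be minimal such that $w^k\theta$ has none. Then $w^ky$ lies in the canonical extension, and its value at $w=0$ is the class of $(w^k\theta,w^kh)|_{Z_0}$.

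On each of the $r$ lines, $w^k\theta$ has at most a simple pole at the point of $Y$, and it is exact on an annulus around that point. So $w^kh$ extends holomorphically over the point. Changing it by a constant on the disc of $\cX'$, we may assume that it vanishes there. Extend it by zero on $Y$ and subtract its coboundary. The cocycle becomes a global section of $\omega_{Z_0}$ which equals $w^k\theta$ on $Y$.

Thus $y$ has order at least $-k/\ell$ and its coefficient of that order lies in $F$. If $k>0$, this coefficient is not zero by minimality of $k$, since $Z_0$ is reduced. So every element of order $\le0$ has its leading coefficient in $F$.
\end{proof}

\begin{lemma}\label{split}
There is a decomposition $H=\bigoplus_{\alpha\neq0}L_\alpha$ with $L_\alpha\subset H_\alpha$ such that\\
(a) $K_\alpha=\bigoplus_{k\ge0}L_{\alpha-k}$, where $L_0:=0$,\\
(b) $\la L_\alpha,L_{\alpha'}\ra=0$ unless $\alpha+\alpha'=0$,\\
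(c) $NL_\alpha\subset\bigoplus_{k\ge1}L_{\alpha+k}$.
\end{lemma}

\begin{proof}
The space $\im N$ is isotropic with annihilator $\ker N$. The image of $F\cap\ker N$ in $\ker N/\im N$ is Lagrangian and $T_s$-invariant. Its Lagrangian complements form an affine space, so one of them is $T_s$-invariant. Let $L\subset\ker N$ be its preimage. As $F\cap\im N=0$, this is a $T_s$-invariant Lagrangian complement of $F$ with $\im N\subset L\subset\ker N$.

For $\alpha<0$ let $L_\alpha$ be any complement of $K_{\alpha-1}$ in $K_\alpha$. By Lemma \ref{hodge} these spaces decompose $F$. Let $L=\bigoplus_{\alpha>0}L_\alpha$ be the dual decomposition, with $L_\alpha$ dual to $L_{-\alpha}$. Then (b) holds, and (c) follows from $NF\subset L$ and $NL=0$. Property (a) is clear for $\alpha<0$ and follows for $\alpha\ge0$ from Lemma \ref{dual}.
\end{proof}

\subsection{The primitive form}

Choose a basis $A_j\in L_{\alpha_j}$ of $H$ and define $\Lambda\in\operatorname{End}H$ by $\Lambda A_j=\alpha_jA_j$. It is invertible and infinitesimally symplectic. Choose $\rho$ smaller than the radius of $D$ with $\cD\subset\{|c|<\rho\}\times B$. Parallel transport along $B$ extends the sections $s_j:=s(A_j,\alpha_j)$ to a frame of $\cH$ for $|c|>\rho$. We use this frame to glue $\cH$ to the trivial bundle on $\{\rho<|c|\le\infty\}\times B$, and obtain a bundle $\cE$ on $\PP^1\times B$.

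By (\ref{elem}) and Lemma \ref{split}(b) we have $\la s_j,s_l\ra=\la A_j,A_l\ra$. So $\cE$ is a symplectic bundle. By Lemma \ref{split}(c) we have near infinity, with respect to this frame,
\begin{equation}\label{inf}
\nabla s_j=\bigl(\alpha_js_j+O(c^{-1})\bigr)\frac{dc}{c}.
\end{equation}

\begin{lemma}\label{birk}
After shrinking $B$ there is a frame $\zeta_1,\dots,\zeta_{2\gamma}$ of $\cE$ with $\zeta_j=s_j$ along $c=\infty$.
\end{lemma}

\begin{proof}
A section over $\PP^1\times\{0\}$ vanishing at infinity is an element of $K$ of the form $\sum\varphi_js_j$ with $\varphi_j\in c^{-1}\CC[c^{-1}]$. If it had order $\alpha$, its leading coefficient would lie both in $K_\alpha$ and in $\bigoplus_{k\ge1}L_{\alpha+k}$. This contradicts Lemma \ref{split}(a). Thus $H^0(\cE(-\infty))=0$ for $b=0$. A symplectic bundle has degree zero, so $H^1(\cE(-\infty))=0$ as well.

Both groups vanish for nearby $b$. Hence $\cE$ is trivial on each $\PP^1\times\{b\}$, and restriction to $c=\infty$ identifies its direct image on $B$ with $\cE|_{\{\infty\}\times B}$.
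\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We identify $\cE$ with the trivial bundle with fibre $H$ by $\zeta_j\mapsto A_j$. The functions $\la\zeta_j,\zeta_l\ra$ are constant along $\PP^1$, so this identification respects the symplectic forms. We work locally on $B^\circ$. Let $v_i(u)\in H$ be the value of $\eps_i$ at $c=u_i$, so that the residue there is $R_i=\la v_i,\cdot\ra v_i$. We claim that
\begin{equation}\label{schl}
\nabla=d+\sum_iR_i\frac{d(c-u_i)}{c-u_i},\qquad \sum_iR_i=\Lambda .
\end{equation}
Indeed, the two connections differ by a matrix of $1$-forms whose coefficients are entire in $c$. By (\ref{inf}) and Lemma \ref{birk} these coefficients tend to zero at infinity, so they vanish. Comparing with (\ref{inf}) gives the second formula.

Restrict the equation $\nabla\eps_i=0$ to the hypersurface $c=u_i$. Since $R_iv_i=0$, the $i$-th summand is a holomorphic multiple of $d(c-u_i)$ and drops out. We get
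\[
dv_i=-\sum_{j\ne i}\beta_{ij}v_j\,d(u_i-u_j),\qquad
\beta_{ij}:=\frac{\la v_j,v_i\ra}{u_i-u_j}=\beta_{ji}.
\]
Therefore
\begin{equation}\label{v}
\partial_jv_i=\beta_{ij}v_j\quad(j\ne i),\qquad ev_i=0,\qquad Ev_i=-\Lambda v_i .
\end{equation}
For distinct $i,j,l$ it follows that
\[
\partial_l\la v_j,v_i\ra=\beta_{jl}\beta_{il}(u_i-u_l)+\beta_{il}\beta_{lj}(u_l-u_j),
\]
which is the equation $\partial_l\beta_{ij}=\beta_{il}\beta_{lj}$.

By Proposition \ref{bundle}(iv) one of the $\zeta_j$ is represented by a volume form $\zeta$. Write $A$ and $\alpha$ for the corresponding $A_j$ and $\alpha_j$, and put $\psi_i:=\la v_i,A\ra$. By (\ref{van}) we have $\eta_i=k\psi_i^2$ with a constant $k\neq0$. Pairing (\ref{v}) with $A$ gives
\[
\partial_j\psi_i=\beta_{ij}\psi_j,\qquad e\psi_i=0,\qquad E\psi_i=\la v_i,\Lambda A\ra=\alpha\psi_i .
\]
Now Lemma \ref{de} applies.
\end{proof}

\subsection{Properties of the flat structure}

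\begin{lemma}\label{flat}
Let $t$ be a function with $\partial_jt=\psi_j\chi_j$, where $\partial_l\chi_j=\beta_{jl}\chi_l$ for $l\ne j$. If $e(t)$ is constant, then $t$ is flat.
\end{lemma}

\begin{proof}
For $l\neq j$ the Christoffel symbols are $\Gamma^j_{jl}=\beta_{jl}\psi_l/\psi_j$, and those with three distinct indices vanish. So the covariant Hessian of $t$ is diagonal. As $e=\sum\partial_j$ is parallel and $e(t)$ is constant, its row sums are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periods}]
We begin with (ii). Expand the section represented by $\zeta$ at infinity as
\[
s(A,\alpha)+c^{-1}\sum t_ls_l+O(c^{-2}).
\]
The $t_l$ are holomorphic on $B$. Put $t:=\sum t_lA_l$. Applying $\nabla_{\partial_j}$ and using (\ref{schl}), we find $\partial_jt=-R_jA=-\psi_jv_j$ and $e(t)=-\alpha A$. By (\ref{v}) and Lemma \ref{flat} the function $\la t,A'\ra$ is flat for every $A'\in H$. Its coefficients $\chi_j=-\la v_j,A'\ra$ satisfy
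\begin{equation}\label{ind}
\sum_j\chi_jv_j=-\Lambda A'.
\end{equation}
Since $\Lambda$ is invertible, the $dt_l$ are independent.

(i) Choose paths from the $u_i$ to a point $c$ which meet only at $c$, and continue the flat sections $\eps_i$ along them. Put
\[
\varphi^i_j:=\frac{\la v_j,\eps_i\ra}{c-u_j},\qquad
\chi^i_j:=-\delta_{ij}+\int_{u_i}^c\varphi^i_j\,dc,\qquad
\Pi_i:=\int_{u_i}^c\la\eps_i,A\ra\,dc ,
\]
where $\delta_{ij}$ is the Kronecker symbol. Note that $\varphi^i_i$ is holomorphic at $u_i$. Up to a fixed factor, $\Pi_i$ is the integral of $\zeta$ over the $i$-th Lefschetz thimble. From (\ref{schl}) and (\ref{v}) we get
\[
\partial_j\eps_i=\varphi^i_jv_j,\qquad \partial_c\eps_i=-\sum_j\varphi_j^iv_j,\qquad
\partial_l\varphi^i_j=\beta_{jl}\varphi^i_l\quad(l\neq j).
\]
Moreover $\varphi^i_j=\beta_{ij}$ at $c=u_i$ for $j\ne i$. Integration gives
\begin{equation}\label{chi}
\partial_j\Pi_i=\psi_j\chi^i_j,\qquad \sum_j\chi^i_jv_j=-\eps_i,\qquad
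\partial_l\chi^i_j=\beta_{jl}\chi^i_l\quad(l\ne j).
\end{equation}

The thimbles are a basis of $H_2(V_b,V_b\cap\{G=c\})$, and this group contains $H_2(V_b)$. So a period has the form $\Pi=\sum n_i\Pi_i$ with $\sum n_i\eps_i=0$. Its coefficients $\chi_j=\sum n_i\chi^i_j$ satisfy $\sum\chi_jv_j=0$. Hence $e(\Pi)=0$, and $\Pi$ is flat by Lemma \ref{flat}.

(iii) Resolve the proper family over $D\times\{0\}$. If the link is a rational homology sphere, the central fibre is a tree of rational curves. By the local invariant cycle theorem $T$ does not have the eigenvalue $1$. So no $\alpha_j$ is an integer.

Parallel forms are independent everywhere if they are so at one point. Fix $b\in B^\circ$. Comparing (\ref{ind}) with the relation $\sum\chi_jv_j=0$ for periods, we see that it suffices to prove that the vector functions $\chi^i(c)=(\chi^i_j)_j$ are linearly independent.

Let $U$ be the diagonal matrix of the $u_j$, and let $W_{jl}:=\la v_l,v_j\ra$. By (\ref{chi}),
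\[
(c-U)\,\partial_c\chi^i=W\chi^i .
\]
The matrix $W$ is the composite of $\chi\mapsto\sum\chi_lv_l$ and $A'\mapsto(\la A',v_j\ra)_j$. The composite in the other order is $-\Lambda$. So $W+k$ is invertible for all integers $k\ge1$. Let $\chi^{i,k}$ be the $k$-fold integral of $\chi^i$ starting at $u_i$. Since $(c-U)\chi^i$ vanishes at $u_i$, induction shows
\[
(c-U)\chi^{i,k-1}=(W+k)\chi^{i,k}.
\]
If $\sum n_i\chi^i=0$, it follows that $\sum n_i\chi^{i,k}=0$ for all $k$. In other words, the measure given by $n_i\chi^i\,dc$ on the $i$-th path annihilates all polynomials. Its Cauchy transform then vanishes near infinity, hence on the connected complement of the paths. The jump across the $i$-th path is a nonzero constant times $n_i\chi^i$. As $\chi^i_i(u_i)=-1$, we get $n_i=0$.

Finally, if $C$ is irreducible, its Milnor fibre has first Betti number $2\gamma$. Then $b_2(V_b)\ge\nu-2\gamma$, so we have found $\nu$ independent flat functions.
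\end{proof}

\section{Remarks}

\subsection{Other dimensions}\label{other}

The obstruction in dimension $d\neq2$ is already visible near the simplest singular fibres.

\begin{proof}[Proof of Theorem \ref{no}]
On a Frobenius manifold the form $\eta(e,\cdot)=\sum\eta_i\,du_i$ is parallel, hence closed. We show that it is not closed for any volume form.

A singular icis is either of type $A_1$ or deforms to a singularity of type $A_2$. Put $k=2$ in the first case and $k=3$ in the second. Add a small generic linear function to $g$. By versality we find $b$ near $0$ and an $A_{k-1}$-point $p\in V_b$ at which the level set of $G$ has an $A_1$-point. By the Morse lemma with parameters and the preparation theorem, the family near $p$ is
\[
y_1^2+\dots+y_d^2=P(x),\qquad G=x,\qquad P(x)=\prod_{i=1}^k(x-u_i),
\]
where the coefficients of $P$ are holomorphic on $B$. A volume form is $a\,dy_1\wedge\dots\wedge dy_d/P'(x)$ with a unit $a$. At the critical point $p_i$ the Hessian of $G$ is $2^dP'(u_i)^{-d}$. So
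\begin{equation}\label{model}
\eta_i=2^{-d}a(p_i)^2w_i,\qquad w_i:=P'(u_i)^{d-2}\qquad(i\le k).
\end{equation}

By Theorem \ref{known}, $T_B$ splits near $b$ into summands belonging to the points of $\Sigma$ over $b$. The summand of $p$ is identified with $\cO_B[x]/(P)$ by $\xi\mapsto\xi(P)$. On $B^\circ$ it is spanned by $\partial_1,\dots,\partial_k$. So it is integrable, and the coefficients of $P$ are coordinates on its leaves. Choose a leaf near $b$ which meets $B^\circ$. On this leaf our form restricts to $\sum_{i\le k}\eta_i\,du_i$.

Suppose that it is closed, and expand it at a point of the leaf where $u_1=\dots=u_k$. Its lowest homogeneous part is a nonzero multiple of $\sum w_i\,du_i$, which must be closed too. But
\[
\partial_iw_j-\partial_jw_i=(d-2)\frac{w_i+w_j}{u_i-u_j}.
\]
Hence $w_i+w_j=0$ for all $i\neq j$. This is impossible for $k=3$. For $k=2$ we have $w_2=(-1)^dw_1$, so $d$ is odd, which was excluded.
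\end{proof}

\subsection{The metric along the discriminant}

Let $V$ be a singular icis of dimension two. At a generic point of $\Delta$ the fibre has a single singular point, and (\ref{model}) holds with $k=d=2$. Write $u_{1,2}=s\pm\sqrt t$. On the corresponding summand of $T_B$ the metric is $a_1(ds^2+dt^2/4t)+a_2\,ds\,dt$, with $a_1,a_2$ holomorphic and $a_1$ a unit. So $\eta$ gives an isomorphism
\[
T_B(-\log\Delta)\cong\Omega^1_B
\]
outside codimension two, and hence everywhere since both sheaves are reflexive. In this way the flat metric extends to the logarithmic vector fields on which the multiplication of \cite{dg1} is defined.

\subsection{The pairing at the origin}

Let $V=\{f_1=\dots=f_{n-2}=0\}\subset\CC^n$ be an icis. We use the good coordinates of \cite{k}. Let $m_i$ be the minor of the Jacobian matrix of $(f,g)$ without the $i$-th column, and let $DF$ be the minor of the Jacobian matrix of $f$ without the first two columns. On $V$ one has
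\[
DF\cdot dg=\pm m_2\,dz_1\pm m_1\,dz_2,\qquad \frac{dz}{df}=\pm\frac{dz_1\wedge dz_2}{DF}.
\]
It is shown in \cite{k} that the residue of $\varphi\,dz_1\wedge dz_2/m_1m_2$ is the limit of the sum of the local residues at the critical points on a nearby fibre. By the formulas above, Klehn's pairing is therefore, up to sign, the limit of (\ref{pairing}) for the volume form $dz/df$. Every volume form on $\cX$ is of this kind for a suitable choice of equations. This justifies the comment after Theorem \ref{main}.

By \cite{k} the pairing descends to a non-degenerate one on $\cO_{V,0}/((m_1,m_2):DF)$. We claim that this algebra is $\cO_{V,0}/\Theta_V(g)$. One inclusion follows from the formula for $DF\cdot dg$. Conversely let $DF\cdot h\in(m_1,m_2)$. The same formula gives a meromorphic field $v$ with $v(g)=h$ and with $v(z_1),v(z_2)$ holomorphic. Where $m_i\neq0$, the functions $z_i$ and $g$ are local coordinates on $V$. So $v$ is holomorphic on $V\setminus\{0\}$, and it extends by normality.

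Thus the rank of Klehn's pairing is $m=\nu-\tau$, where $\tau=\dim B_0$ is the Tjurina number of $V$. His algebra is the second factor of the space $B=B_0\times\CC^m$ which carries the flat structure.

\end{document}
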